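\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\J}{\mathcal J}
\newcommand{\B}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\KK}{\mathbb K}
\newcommand{\fp}{\mathfrak p}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\epf}{\hfill$\Box$\bigskip}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{Idempotents in planar diagram monoids, meander polynomials, and the non-existence of recurrences}
\author{Claude}
\date{Autonomous unpublished manuscript}

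\begin{document}
\maketitle

\begin{abstract}
We show that the table counting the idempotents of the Jones (or Temperley-Lieb) monoid by degree and rank is not holonomic, and likewise for the Kauffman monoid. Counting the idempotents of minimal rank by their loops gives the meander polynomials. We prove that the values of these at $q$ do not form a P-recursive sequence, except possibly when $q$ is an algebraic integer with small conjugates. The proof rests on a general theorem: a $G$-function whose coefficients satisfy the Gauss congruences has no finite singularity of order greater than one.
\end{abstract}

\section{Introduction}\label{sect:intro}

Diagram algebras lie at a meeting point of representation theory, knot theory and statistical mechanics, and much of their structure is decided by counting problems in the underlying monoids. One of the first such problems asks for the number of idempotents. For the planar members of the family it leads directly to the enumeration of meanders, which has resisted solution for more than a century. This article is concerned with whether these problems can have solutions of the usual kind at all.

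Dolinka, East, Evangelou, FitzGerald, Ham, Hyde and Loughlin \cite{D1} obtained formulae and recurrences for the numbers of idempotents in the partition, Brauer and partial Brauer monoids. For the Brauer monoid $\B_n$ their answer is as good as one could wish. Even when each idempotent is weighted by its rank and its number of loops, the resulting sequence is \emph{P-recursive}: it satisfies a linear recurrence with polynomial coefficients (see Remark~\ref{brauer}). They noted that their method fails for the \emph{Jones monoid} $\J_n$ of planar Brauer diagrams. A sequel with Mitchell \cite{D2} gave algorithms for the Jones, Motzkin and Kauffman monoids, and expressed the belief that no closed form exists, one reason being that the meandric numbers occur among the counts. The link with meanders is explored further in \cite{Kau}.

A \emph{meandric system} of order $n$ is a family of disjoint loops crossing a line $2n$ times, and a \emph{meander} is such a system with one loop. Giving each loop the weight $q$ produces the \emph{meander polynomial} $M_n(q)$; see \cite{LZ1,LZ2,DGG1}. Formulae are known for $q=\pm1$, and for the coefficients of nearly maximal degree \cite{FN}. Di~Francesco, Golinelli and Guitter \cite{DGG2} predicted the asymptotics of $M_n(q)$ for $0<q\leq2$ from conformal field theory; see also \cite{BGP}. Their exponents are typically irrational, which would rule out a recurrence, but the predictions remain unproved. To our knowledge, there has been no value of $q$ for which a recurrence was known not to exist.

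Our aim is to prove such statements. Let $F_n(t,q)$ count the idempotents of $\J_n$, with $t$ recording the rank and $q$ the number of loops, so that $F_{2n}(0,q)=M_n(q)$. We first show that $F_n(t,q)$ is not P-recursive whenever $t$ is not integral over $\Z[\frac12,q]$. It follows that the numbers of idempotents of given degree and rank, in the Jones and in the Kauffman monoids, do not form holonomic arrays. We then show that \emph{if $M_n(q)$ is P-recursive, then $q$ is an algebraic integer whose conjugates all have modulus less than $400$}. This settles all but finitely many rational $q$, including $q=\frac12$ and $q=400$. We also show that $\sum_nM_n(q)z^n$ is transcendental for every $q\neq0$. We do not decide whether the one-variable sequences $F_n(1,1)$ and $F_n(1,0)$, or the meandric numbers themselves, are P-recursive.

Neither proof needs a critical exponent. The first exhibits infinitely many poles, a strategy familiar from Rechnitzer's work on self-avoiding polygons \cite{Re}, although here the poles are non-archimedean. The second rests on a theorem of independent interest. If the coefficients of a $G$-function satisfy the \emph{Gauss congruences} $b_{pn}\equiv b_n\pmod p$, then all of its local exponents at non-zero finite points are at least $-1$. For rational functions this goes back to Minton \cite{Min}; see also \cite{BHS}. Our argument uses Dwork's operator $U_p$, in the spirit of the Frobenius antecedents of Christol and Dwork \cite{CD}, and lets $p$ tend to infinity. The two combinatorial devices that connect it with meanders, rotation and decomposition into irreducible systems, are due to Lando and Zvonkin \cite{LZ1,LZ2}. A different use of congruences to exclude recurrences may be found in \cite{GP}.

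The article is organised as follows. Section~\ref{sect:prelim} contains definitions and the results we quote. In Section~\ref{sect:rank} we treat the enumeration by rank (Theorem~\ref{rankthm} and Corollary~\ref{rankcor}). Section~\ref{sect:gauss} proves the general result on Gauss congruences (Theorem~\ref{gauss}), and Section~\ref{sect:meander} applies it to the meander polynomials (Theorems~\ref{meanderthm} and~\ref{transc}). Section~\ref{sect:values} lists some values and uses them to check the main calculations.

\section{Preliminaries}\label{sect:prelim}

We follow the notation of \cite{D1}. For $\alpha\in\B_n$, the graph $\Gamma(\alpha)$ has vertices $1,\ldots,n$, a red edge for each upper non-transversal block of $\alpha$, and a blue edge for each lower one. The number of components lost in the middle row when $\alpha$ is squared is $m(\alpha,\alpha)$. By \cite[Sections 5 and 6]{D1}, the map $\alpha\mapsto\Gamma(\alpha)$ is a bijection from the set $E(\B_n)$ of idempotents to the set of graphs whose components are alternating paths of even length and alternating circuits. There are $\rank(\alpha)$ paths and $m(\alpha,\alpha)$ circuits, and the transversal blocks of $\alpha$ join the two ends of each path.

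Place the vertices on a horizontal line, called the \emph{river}, with the red edges above it and the blue edges below. Attach an upward ray to each vertex with no red edge, and a downward ray to each vertex with no blue edge. An idempotent is planar precisely when all this can be drawn without crossings. So the elements of $E(\J_n)$ correspond to isotopy classes of \emph{pictures}. A picture consists of a river running from left to right, together with disjoint simple curves that each cross it, $n$ times in total. Of these curves, $\rank(\alpha)$ are \emph{roads} running from top to bottom, and the other $m(\alpha,\alpha)$ are closed \emph{loops}. We define
\[
F_n(t,q)=\sum_{\alpha\in E(\J_n)}t^{\rank(\alpha)}q^{m(\alpha,\alpha)}.
\]
The coefficient of $t^r$ in $F_n(t,1)$ is the number $e(D_r(\J_n))$ of idempotents of rank $r$. The coefficient of $t^r$ in $F_n(t,0)$ is the number $e^\xi(D_r(\J_n))$ of idempotent basis elements of rank $r$ in the Temperley-Lieb algebra, when its parameter $\xi$ is not a root of unity. It also counts the idempotents of rank $r$ in the Kauffman monoid \cite{D2}.

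A picture with no roads is a meandric system. We put $M_n(q)=F_{2n}(0,q)$, so that $M_n(1)=C_n^2$, where $C_n$ is the $n$th Catalan number.

A sequence $(a_n)$ is \emph{P-recursive} if $\sum_{i=0}^sc_i(n)a_{n+i}=0$ for all $n$, for some polynomials $c_i$ that are not all zero. Equivalently \cite{St}, the series $f=\sum_na_nz^n$ is \emph{D-finite}: it is annihilated by a non-zero linear differential operator with polynomial coefficients. By linear algebra, these coefficients may be taken over the field generated by the $a_n$. An annihilating operator of least order is a \emph{minimal operator} of $f$. It remains minimal when the field of constants is extended, and every annihilating operator is a left multiple of it (with rational function coefficients). We write $\theta=z\frac d{dz}$.

\begin{rem}\label{brauer}
By \cite[Section 4.2]{D1}, $\B_n$ has $n!$ irreducible idempotents for odd $n$, each a path, and $(n-1)!$ for even $n$, each a circuit. So the Brauer analogue $f_n$ of $F_n(t,q)$ has exponential generating function $(1-z^2)^{-q/2}\exp\big(tz/(1-z^2)\big)$. Differentiating gives
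\[
f_{n+1}=tf_n+n(2n-2+q)f_{n-1}+tn(n-1)f_{n-2}-n(n-1)(n-2)(n-3+q)f_{n-3}.
\]
It is recurrences of this kind that we will exclude in the planar case.
\end{rem}

A D-finite series $\sum_na_nz^n$ over a number field $K$ is a \emph{$G$-function} if the conjugates of $a_0,\ldots,a_n$, and some common denominator of these numbers, have size at most $e^{O(n)}$. The \emph{exponents} of an operator at a regular or regular singular point $\lambda$ are the roots of its indicial polynomial there. They are the numbers $\varepsilon$ for which some formal solution begins with $(z-\lambda)^\varepsilon$ times a non-zero polynomial in $\log(z-\lambda)$. We will need the following results of Andr\'e, Chudnovsky and Katz.

\begin{thm}[{see \cite[Section 3]{An} and \cite[Chapters VII and VIII]{DGS}}]\label{ACK}
Let $L$ be a minimal operator, of order $\nu$, of a non-zero $G$-function over $K$. After a finite extension of $K$, the following hold.
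\begin{itemize}
\item[\emph{(i)}] Every singular point of $L$ is regular singular, with rational exponents.
\item[\emph{(ii)}] A basis of solutions at $0$ is given by the entries of $gz^C$, where $g$ is a row of $\nu$ $G$-functions and $C$ is a matrix over $K$ with rational eigenvalues.
\item[\emph{(iii)}] Write $L=\sum_ic_i\theta^i$ with $c_i\in K[z]$ and $c_\nu(0)=1$. There are matrices $P_n$ over $K[z]$ such that $\binom\theta n\mathbf y=c_\nu^{-n}P_n\mathbf y$ for every solution $y$, where $\mathbf y=(y,\theta y,\ldots,\theta^{\nu-1}y)^{\mathrm T}$. The coefficients of $P_0,\ldots,P_n$ have a common denominator of size at most $e^{O(n)}$. \hfill$\Box$
\end{itemize}
\end{thm}

\section{Enumeration by rank}\label{sect:rank}

Our first step is to exchange the roles of the river and the roads. We regard the roads as parallel vertical lines, and the river as a curve that winds across them.

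For odd $k,l$, let $T(k,l)$ be the set of planar diagrams (non-crossing perfect matchings in a vertical strip) with $k$ points on the left and $l$ on the right. Put $\Omega=\bigcup_kT(1,k)$. The elements of $T(1,k)$ are said to have \emph{level} $k$, and $o$ denotes the unique element of level~$1$. For $u\in T(1,k)$ and $\delta\in T(k,l)$, we write $u\delta=v$ if gluing $u$ to $\delta$ produces $v$ \emph{and no closed curve}.

Let $\omega_\delta$ be the generating function for the ways of adding disjoint loops to the strip of $\delta$, each crossing the strings of $\delta$, with weight $q$ per loop and $z$ per crossing. All we need to know is that $\omega_\delta\in1+z\Z[q][[z]]$. Define $\Omega\times\Omega$ matrices $S$ and $D$, with $D$ diagonal, by
\[
S_{uv}=\sum_{\delta:\ u\delta=v}\omega_\delta\qquad\text{and}\qquad D_{uu}=z^{\operatorname{level}(u)}.
\]

\begin{lemma}\label{transfer}
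The series $F=\sum_nF_n(t,q)z^n$ is equal to $\sum_{r\geq0}\big(S(tDS)^r\big)_{oo}$.
\end{lemma}

\pf Cut a picture along its $r$ roads. If the $i$th road from the left crosses the river $k_i$ times, then $k_i$ is odd. Put $k_0=k_{r+1}=1$. The river meets the $r+1$ resulting strips in diagrams $\delta_i\in T(k_i,k_{i+1})$, and each loop lies in a single strip. Conversely, a sequence of diagrams decorated with loops glues to a picture precisely when the strings form one curve; that is, when $o\delta_0\delta_1\cdots\delta_r=o$. The total weight of the pictures with these $\delta_i$ is $t^rz^{k_1+\cdots+k_r}\prod_i\omega_{\delta_i}$. Summing gives the result. \epf

Let $\Omega_k$ be the finite set of elements of level at most $k$, and let $S^0$ be the value of $S$ at $z=0$. We divide matrices into blocks according to level.

\begin{lemma}\label{two}
Let $k\geq3$ be odd. The restriction of $S^0$ to $\Omega_k$ has determinant $1$. The blocks of its inverse $R^0$ satisfy $R^0_{k,k}=I$ and $R^0_{1,k}R^0_{k,1}=2$.
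\end{lemma}

\pf Call a string a \emph{cap} if both of its ends are on the left, and a \emph{cup} if both are on the right. Every diagram factorises uniquely as a diagram with no cups followed by a diagram with no caps. So $S^0=AB$, where $A$ and $B$ record the action of all diagrams with no cups and no caps, respectively. Here $A$ is block lower unitriangular and $B$ is block upper unitriangular, so the factorisation restricts to $\Omega_k$. This proves the first statement, and gives
\[
R^0_{k,k}=I,\qquad R^0_{1,k}=(B^{-1})_{1,k},\qquad R^0_{k,1}=(A^{-1})_{k,1}.
\]

The matrix $B^{-1}$ records the action of the diagrams with no caps whose cups all join adjacent points, with a sign $-1$ for each cup (compare \cite{JSW}). Indeed, splitting such a diagram off the right of a cap-free diagram $\delta$ amounts to choosing a subset of the cups of $\delta$ that join adjacent points. The signed number of choices is $0$ unless $\delta$ is an identity. The mirror image statement describes $A^{-1}$.

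For odd $i\leq k$, let $u_i\in T(1,k)$ have its through string at position $i$, with the remaining points joined in adjacent pairs. The signs cancel, so $R^0_{1,k}R^0_{k,1}$ is the number of pairs $(i,j)$ for which $u_i$ and the mirror image of $u_j$ glue with no closed curve. If $i,j>1$, both diagrams join $1$ to $2$. If $i,j<k$, both join $k-1$ to $k$. The remaining pairs, $(1,k)$ and $(k,1)$, each give a single zigzag. \epf

We are now in a position to prove the main result of this section.

\begin{thm}\label{rankthm}
Let $t,q\in\C$, and suppose $t$ is not integral over $\Z[\frac12,q]$. Then the sequence $F_n(t,q)$ is not P-recursive.
\end{thm}

\pf Since $\Z[\frac12,q]$ is Noetherian, the hypothesis gives a discrete valuation of $\Q(t,q)$ with $|t|>1$, $|q|\leq1$ and $|2|=1$. Let $\KK$ be a complete, algebraically closed extension of this valued field. We will show that for every odd $k\geq3$, the series $F$ continues meromorphically to the disc $|z|\leq|t|^{-1/k}$, and has a pole on the circle $|z|=|t|^{-1/k}$. This suffices, because the leading coefficient of any operator annihilating $F$ must vanish at every such pole.

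Fix $k$, choose $\rho\in\KK$ with $t\rho^k=1$, and put $z=\rho x$. Let $\cT$ (resp.~$\cT'$) be the ring of power series (resp.~two-sided Laurent series) in $x$ whose coefficients have absolute value at most $1$ and tend to $0$. The maximum of the absolute values of the coefficients is a multiplicative norm on these rings. We write $\equiv$ for equality of reductions, which are Laurent polynomials over the residue field.

Let $D^+$ be obtained from $D$ by replacing the entries of level at most $k$ by $0$. Let $S'$ be the restriction of $\sum_{i\geq0}S(tD^+S)^i$ to $\Omega_k$. A monomial $t^iq^jz^n$ occurring in $S'$ has $n\geq(k+2)i$, so $|t^i\rho^n|\leq|\rho|^{2n/(k+2)}$. Hence $S'$ has entries in $\cT$, and $S'\equiv S^0$ on $\Omega_k$. By Lemma~\ref{two}, $S'$ has an inverse $R$ over $\cT$, and $R\equiv R^0$. Grouping the excursions above level $k$ in Lemma~\ref{transfer} gives
\[
F=\sum_{r\geq0}\big(S'(tDS')^r\big)_{oo}=\big((R-tD)^{-1}\big)_{oo},
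\]
where $D$ is now restricted to $\Omega_k$. So $F$ is a quotient of elements of $\cT$, and is meromorphic on $|x|\leq1$.

Separate the levels below $k$ from level $k$, and write
\[
R-tD=\begin{pmatrix}R_{11}-\Delta&R_{12}\\R_{21}&R_{22}-x^kI\end{pmatrix}.
\]
The diagonal matrix $\Delta^{-1}$ has entries $\rho^{k-j}x^{-j}$ with $j<k$, so $\Delta^{-1}\equiv0$. Therefore
\[
G=(R_{11}-\Delta)^{-1}=-\Delta^{-1}(I-R_{11}\Delta^{-1})^{-1}=-(I-\Delta^{-1}R_{11})^{-1}\Delta^{-1}
\]
has entries in $\cT'$, and $G\equiv0$. Moreover, row $o$ and column $o$ of $t\rho xG$ both reduce to the negative of the unit vector at $o$. The Schur complement $\Sigma=R_{22}-x^kI-R_{21}GR_{12}$ satisfies $\Sigma\equiv(1-x^k)I$, and
\[
F=G_{oo}+(GR_{12}\Sigma^{-1}R_{21}G)_{oo}.
\]
Put $H=(t\rho x)^2(F-G_{oo})$ and $d=|T(1,k)|$. Then $H\det\Sigma\in\cT'$, and Lemma~\ref{two} gives
\[
H\det\Sigma\equiv2(1-x^k)^{d-1},\qquad\text{while}\qquad\det\Sigma\equiv(1-x^k)^d.
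\]

Suppose $F$ has no pole on $|x|=1$. A factor $x-a$ with $|a|\neq1$ is invertible in $\KK\cT'$, so Weierstrass preparation gives $F\in\KK\cT'$, and hence $H\in\KK\cT'$. Since $|2|=1$, the last display shows that $H$ has norm $1$, and that its reduction is a Laurent polynomial equal to $2/(1-x^k)$. This is impossible. \epf

\begin{cor}\label{rankcor}
Neither of the series
\[
\sum_{n,r}e(D_r(\J_n))z^nt^r\qquad\text{and}\qquad\sum_{n,r}e^\xi(D_r(\J_n))z^nt^r
\]
satisfies a non-trivial linear differential equation in $z$ with coefficients in $\C[z,t]$. In particular, neither array is holonomic.
\end{cor}

\pf Such an equation could be taken over $\Q[z,t]$. Give $t$ a transcendental value, and apply Theorem~\ref{rankthm} with $q=1$ or $q=0$. \epf

\begin{rem}
By \cite{WZ}, neither array can be written as a finite multiple sum of proper hypergeometric terms in $n$, $r$ and the summation indices. The corollary also holds for the Motzkin monoid. Its idempotents are again the elements with $\rank(\alpha^2)=\rank(\alpha)$ \cite{D2}, so their pictures differ only in allowing finite arcs as well as loops between the roads. This changes each $\omega_\delta$ by a multiple of $z$, which does not affect the proof.
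\end{rem}

\section{Series satisfying the Gauss congruences}\label{sect:gauss}

When $t=0$ there are no roads to cut along, and we need a different tool. We call a $G$-function $b=\sum_nb_nz^n$ over $K$ a \emph{Gauss series} if the following holds for all but finitely many primes $\fp$ of $K$ whose residue field is a prime field $\F_p$: the $b_n$ are $\fp$-integral, and
\[
b_{pn}\equiv b_n\pmod\fp\qquad\text{for all $n\geq0$.}
\]
This property persists when $K$ is enlarged. In terms of the operator $U_p\big(\sum_na_nz^n\big)=\sum_na_{pn}z^n$, the congruence says that $U_pb\equiv b$. We will often use the identity $U_p\big(f(z)g(z^p)\big)=(U_pf)g$.

We begin with two technical lemmas.

\begin{lemma}\label{subst}
If $b$ is a Gauss series and $\varphi\in zK[[z]]$ is non-zero and algebraic, then $b(\varphi)\cdot\theta\varphi/\varphi$ is a Gauss series.
\end{lemma}

\pf The series is D-finite \cite{St}, and Eisenstein's theorem shows that it is a $G$-function whose coefficients are $\fp$-integral for almost all of the relevant $\fp$. Work modulo such a $\fp$, and put $\ell=\theta\varphi/\varphi$. The series $\varphi$ is a monomial times a product of factors $1-cz^k$ with $c\in\F_p$. Each such factor contributes $-k\sum_{i\geq1}c^iz^{ki}$ to $\ell$, so $U_p\ell=\ell$. It follows that $U_p(\varphi^{pn}\ell)=\varphi^n\ell$. If $p\nmid n$, then $\varphi^n\ell=\theta(\varphi^n)/n$ is annihilated by $U_p$. So $U_p(b(\varphi)\ell)=\sum_nb_{pn}\varphi^n\ell=b(\varphi)\ell$. \epf

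\begin{lemma}\label{primes}
Let $\Delta_1\mid\Delta_2\mid\cdots$ be positive integers with $\log\Delta_n\leq Cn$ for some constant $C$, and let $K$ be a number field. Then there is an increasing sequence of primes $p$, all split completely in $K$, along which $v_p(\Delta_{kp})$ is eventually equal to a constant $\delta(k)$ for each $k$, and such that $\delta(k)=o(k)$.
\end{lemma}

\pf Fix $J\geq1$, let $X$ be a large integer, and put $\sigma_J(p)=\sum_{j=1}^J2^{-j}v_p(\Delta_{2^jp})$. If $2^{i-1}X<p\leq2^iX$ and $s=i+j$, then
\[
\frac{v_p(\Delta_{2^jp})\log p}{2^jp}\leq\frac{2v_p(\Delta_{2^sX})\log p}{2^sX}.
\]
For fixed $s$, each $p$ occurs at most once, so the right-hand sides sum to at most $2C$. Hence
\[
\sum_{X<p\leq2^JX}\sigma_J(p)\frac{\log p}p\leq4CJ.
\]
By Chebotarev's theorem, for large $X$ the sum of $(\log p)/p$ over the split primes in this range is at least $cJ$, where $c>0$ depends only on $K$. So for each $J$ there are arbitrarily large split primes with $\sigma_J(p)\leq4C/c$. A diagonal argument gives a sequence along which every $\delta(k)$ exists, with $\sum_j2^{-j}\delta(2^j)\leq4C/c$. Since $\delta$ is non-decreasing, $\delta(k)=o(k)$. \epf

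The next result contains the main work of the section. Note that it concerns \emph{all} solutions of the minimal equation, although the congruences are assumed for only one of them.

\begin{prop}\label{atzero}
The minimal operator of a non-zero Gauss series has no negative exponent at~$0$.
\end{prop}

\pf Let $b$ be the series and $L$ its minimal operator, of order $\nu$. Enlarge $K$ as in Theorem~\ref{ACK}. For $a\geq1$, the series $b(z^a)$ is a Gauss series. Its minimal operator is obtained from $L$ by substitution, as we see by splitting a relation according to the powers of $z$ modulo $a$. This multiplies the exponents, and the matrix $C$, by $a$. So we may assume that $C$ has integer eigenvalues.

Splitting off the semisimple part of $C$, we obtain a basis of solutions $wz^N$. Here $N$ is nilpotent, and $w$ is a row of Laurent series, each a $G$-function times a power of $z$. For a row $m$, put $\partial m=\theta m+mN$, so that $\theta(mz^N)=(\partial m)z^N$. The matrix $W$ with rows $w,\partial w,\ldots,\partial^{\nu-1}w$ is invertible over $K((z))$, as $Wz^N$ is a Wronskian matrix. Since $b$ involves no logarithms, $b=w\mathbf e$ for some $\mathbf e\in K^\nu$ with $N\mathbf e=0$.

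Truncating $W^{-1}$ gives a matrix $T$ of Laurent polynomials such that $Y=TW$ is a matrix of power series with $Y(0)=I$. Choose $d\in K[z]$, with $d(0)=1$, such that $1/c_\nu$ and the entries of $T^{-1}$ lie in $K[z^{\pm1},1/d]$. The entries of $(\partial Y)Y^{-1}$ lie in this ring and are power series, so they lie in $K[z,1/d]$. Let $\mathcal X$ be the set consisting of $w,\partial w,\ldots,\partial^\nu w$ and the rows of $Y$. For some constant $c$, the set $\mathcal X$ is contained in the $\partial$-stable module $z^{-c}K[z,1/d]^\nu Y$.

The plan is to recover $L$ from the series $U_pw$, which have no poles when $p$ is large.

\medskip
{\bf Step 1: letting $p$ tend to infinity.} Let $\Delta_n$ be the least positive integer that clears the denominators of $P_0,\ldots,P_n$ and of the coefficients of $w$ up to $z^n$. Take the primes given by Lemma~\ref{primes}, and for each of them an embedding $K\to\Q_p$. Fix a non-principal ultrafilter on this set of primes, and let $\cO$ be the inverse limit, over $j$, of the ultraproducts of the rings $\Z/p^j\Z$.

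Then $\cO$ is a complete discrete valuation ring, with uniformiser $\varpi=(p)_p$. Its residue field $\kappa$ is an ultraproduct of the fields $\F_p$, so it has characteristic $0$ and contains $K$. Let $\F$ be the fraction field of $\cO$. Any family of elements of the fields $\Q_p$ with valuations bounded below has an image in $\F$, which we call its \emph{limit}. Limits respect sums and products.

Let $m\in\mathcal X$. For large $p$, the row $U_pm$ consists of power series. For each $n$, its $n$th coefficient eventually has valuation at least $-\delta(n+1)$. So there is a coefficientwise limit $Um\in\F[[z]]^\nu$, whose $n$th coefficient has valuation at least $-o(n)$. The matrix $UY$ has constant term $I$. By the Gauss congruences, $Ub=(Uw)\mathbf e$ belongs to $\cO[[z]]$ and reduces to $b$ modulo $\varpi$.

\medskip
{\bf Step 2: tame families.} Call a family $(h_p)$ of Laurent series over $\Z_p$ \emph{tame} if the orders of the poles are bounded and, for each fixed $j$, the series $h_p$ is congruent modulo $p^j$ to a Laurent polynomial of degree $O_j(p)$ divided by $d^{O_j(p)}$. Sums and products of tame families are tame. Let $\cR$ be the ring of all $h\in\cO[[z]]$ whose reduction modulo $\varpi^j$ lies in $(\cO/\varpi^j)[z,1/d]$ for every $j$.

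If $(h_p)$ is tame, then the limit of $U_ph_p$ lies in $\cR$. Indeed, $d(z)^p=d(z^p)-pg(z)$ for some $g\in\Z_p[z]$ of degree $O(p)$, so
\[
d(z)^{-p}\equiv\sum_{i<j}p^ig(z)^id(z^p)^{-i-1}\pmod{p^j}.
\]
Thus, modulo $p^j$, the series $h_p$ is a Laurent polynomial of degree $O_j(p)$ divided by a bounded power of $d(z^p)$. So $U_ph_p$ is a polynomial of bounded degree divided by a bounded power of $d$.

We claim that for each $m\in\mathcal X$,
\[
(U_pm)(z^p)=H_mY\qquad\text{for some row $H_m$ with tame entries.}\tag{$*$}
\]
Let $\Lambda$ be the span of the rows of $Y$ over $\Z_p[[z]][1/z]$. For large $p$, it is $\partial$-stable, and is also spanned by the rows of $W$. Put $\psi=\partial^p-\partial$. The Leibniz rule and the congruence $\theta^ph\equiv\theta h\pmod p$ show that $\psi$ is linear on $\Lambda/p\Lambda$ over $\F_p((z))$. Fix $k$ with $\delta(k)<k$. The polynomial $(X^p-X)^k/p^k$ is integer-valued, so it is an integer combination of the $\binom Xn$ with $n\leq kp$. By Theorem~\ref{ACK}(iii), $\psi^k$ maps the rows of $W$ into $p^{k-\delta(k)}\Lambda$. Hence $\psi^k\Lambda\subseteq p\Lambda$.

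Choose $\phi_j\in\Z[X]$ of degree less than $2j$ that is congruent to $0$ modulo $X^j$ and to $1$ modulo $(1-X)^j$. Put $\pi_j=\phi_j(1-\partial^{p-1})$. On the coefficient of $z^n$, the operator $\partial$ acts as $n+N$, and $N$ is nilpotent. So, as $j\to\infty$, the action of $\pi_j$ on this coefficient tends $p$-adically to $1$ if $p\mid n$, and to $0$ otherwise. That is, $\pi_jm\to(U_pm)(z^p)$ coefficientwise.

On the other hand, $\pi_jm=H_{m,j}Y$, where $H_{m,j}$ has entries in $z^{-c}\Z_p[z,1/d]$ with numerators and denominators of degree $O(jp)$. Since $\pi_{j+1}-\pi_j$ is a multiple of $\psi^j$ in $\Z[\partial]$, the rows $H_{m,j}$ converge to a row $H_m$ with $H_m\equiv H_{m,jk}\pmod{p^j}$. This proves $(*)$.

\medskip
{\bf Step 3: lifting $L$.} Applying $(*)$ to the rows of $Y$ gives $(U_pY)(z^p)=HY$, where $H$ is a tame matrix of power series with $H(0)=I$. So for $m\in\mathcal X$,
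\[
\det(H)\cdot(U_pm)(z^p)=H_m\adj(H)\cdot(U_pY)(z^p).
\]
Apply $U_p$ and take limits. By Step~2, we obtain $h\cdot Um=h_m\cdot UY$, where $h\in\cR$ has constant term $1$, and $h_m\in\cR^\nu$.

Put $x_i=U(\partial^iw)$. Let $s\leq\nu$ be least such that $x_0,\ldots,x_s$ are linearly dependent over $\F((z))$. Since $UY$ is invertible, the previous paragraph shows that they are dependent over $\cR$. From $U_p(\partial m)=p\theta U_pm+(U_pm)N$ we obtain
\[
\varpi^i\theta^i(x_0z^{N/\varpi})=x_iz^{N/\varpi}.
\]
So there is an operator $\cL\in\cR[\theta]$ of order $s$ that annihilates the $\F$-span $V$ of the entries of $x_0z^{N/\varpi}$. The independence of $x_0,\ldots,x_{s-1}$ shows that $\dim V\geq s$.

After division by a power of $\varpi$, the operator $\cL$ has a non-zero reduction $\overline\cL$, with coefficients in $\kappa(z)$. Since $Ub=x_0z^{N/\varpi}\mathbf e\in V$, we have $\overline\cL b=0$. By minimality of $L$, it follows that $s=\nu$, and that $\overline\cL$ is $L$ times a non-zero rational function.

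\medskip
{\bf Step 4: comparing exponents.} Write $\cL=\sum_{j\geq0}z^jI_j(\theta)$ with $I_j\in\cO[X]$, and let $l$ be least such that the reduction $\overline I_l$ is non-zero. By Step~3, $\overline I_l$ has degree $\nu$, and its roots are the exponents of $L$ at $0$.

Choose an irrational $\eta$ with $0<\eta<1/(l+1)$, and give $\varpi^az^n(\log z)^i$ the weight $a+\eta n$. By the bound in Step~1, the weights of the terms of a non-zero $y\in V$ tend to infinity. So the least weight is attained, and by a unique pair $(a,n)$. Dividing the terms of least weight by $\varpi^a$ and reducing gives the \emph{leading form} $z^nP(\log z)$ of $y$, where $n\geq0$ and $0\neq P\in\kappa[X]$. By the choice of $\eta$, the terms of least weight in $\cL$ reduce to $z^l\overline I_l(\theta)$. So $\overline I_l(\theta)$ annihilates every leading form. In particular, only finitely many values of $n$ occur.

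Choose $y_1,\ldots,y_f\in V$ whose leading forms are a basis for the $\kappa$-span of all leading forms. The least weight of any non-zero $y\in V$ can be raised by subtracting a combination of the $y_i$ whose summands have that same least weight. The possible least weights form a discrete set, so on repeating this step the coefficients converge in $\F$. Thus the $y_i$ span $V$, and $f\geq\nu$.

So $\overline I_l(\theta)$ has $\nu$ independent solutions of the form $z^nP(\log z)$ with $n\geq0$. All $\nu$ roots of $\overline I_l$ are therefore non-negative integers. \epf

A change of variable now moves any other point to the origin.

\begin{thm}\label{gauss}
Let $L$ be the minimal operator of a non-zero Gauss series, and let $\lambda$ be a non-zero algebraic number. Then every exponent of $L$ at $\lambda$ is at least $-1$.
\end{thm}

\pf Let $b$ be the series, and assume that $\lambda\in K$. Put $u=z(\lambda-z)$, and let $z=\varphi(u)$ be the inverse branch with $\varphi(0)=0$. By Lemma~\ref{subst}, there is a Gauss series $g$ with
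\[
g(u)=b(z)\,\frac{\lambda-z}{\lambda-2z}.
\]
Rewrite the minimal operator $L'$ of $g$ in the variable $z$, and compose it with multiplication by $(\lambda-z)/(\lambda-2z)$. The result has coefficients in $K(z)$ and annihilates $b$, so it is a left multiple of $L$. Thus, if $y$ is a solution of $L$ at $\lambda$ with exponent $\varepsilon$, then $y\cdot(\lambda-z)/(\lambda-2z)$ is a solution of $L'$. But $u$ is also a local coordinate vanishing at $z=\lambda$. So $L'$ has the exponent $\varepsilon+1$ at $u=0$, and Proposition~\ref{atzero} gives $\varepsilon+1\geq0$. \epf

\section{The meander polynomials}\label{sect:meander}

Throughout this section, we write
\[
M(z)=\sum_{n\geq0}M_n(q)z^n\qquad\text{and}\qquad B(z)=(\theta+1)^2M(z)=\sum_{n\geq0}(n+1)^2M_n(q)z^n.
\]
We will see that $B$ satisfies the Gauss congruences, and that for most $q$ it has a singularity of order $\frac32$.

\begin{lemma}\label{rotate}
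Suppose $q$ is algebraic and $M_n(q)$ is P-recursive. Then $B$ is a Gauss series.
\end{lemma}

\pf The polynomial $M_n$ has degree $n$, and non-negative integer coefficients summing to at most $16^n$. So $B$ is a $G$-function. For the congruences, it suffices to show that for every odd prime $p$ and every $n\geq1$,
\[
M_{pn}(q)\equiv(n+1)^2M_n(q)\qquad\text{modulo the ideal $(p,\,q^p-q)$.}
\]

Close the river into the equator of a sphere. A system of order $pn$ is then a pair of non-crossing matchings of $2pn$ equally spaced points, one in each hemisphere. The rotation of order $p$ acts on these systems and preserves the number of loops. So, modulo $p$, only the fixed systems contribute.

Since $p$ is odd, no chord of a fixed matching is preserved by the rotation, so the pole lies in a face. Taking the quotient by the rotation gives a bijection between fixed matchings and non-crossing matchings of $2n$ points with a marked face. Each of the latter matchings has $n+1$ faces. So each system of order $n$ is the quotient of exactly $(n+1)^2$ fixed systems. Each of its loops lifts to either $1$ or $p$ loops, and the weights $q$ and $q^p$ are congruent. \epf

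Call a meandric system of positive order \emph{irreducible} if no proper non-empty interval of its crossing points is a union of loops. (This is the usage of \cite{LZ2}, rather than that of \cite{D1}.) Let $I_n(q)$ count the irreducible systems of order $n$ by loops, and put $I(w)=1+\sum_{n\geq1}I_n(q)w^n$. Given any non-empty system, take the finest non-crossing partition of the crossing points into unions of loops. The block containing the first point carries an irreducible system, and the gap after each of its points carries an arbitrary system. This gives the equation of Lando and Zvonkin \cite{LZ2} (see also \cite{FN}):
\[
M(z)=I\big(zM(z)^2\big).
\]

\begin{lemma}\label{branch}
Suppose that either $q\in\C$ and $|q|\geq400$, or $q\in\C_\ell$ and $|q|>1$, where $\C_\ell$ is the completed algebraic closure of $\Q_\ell$ for a prime $\ell$. Then there is a point $\lambda\neq0$, and a Puiseux series
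\[
y=a_0+a_1(z-\lambda)^{1/2}+a_2(z-\lambda)+\cdots\qquad\text{with $a_1\neq0$,}
\]
such that every linear differential operator with polynomial coefficients that annihilates $M$ also annihilates $y$.
\end{lemma}

\pf If a loop has only two crossing points $i<j$, then the intervals $[i,j]$ and $[i+1,j-1]$ are both unions of loops. So in an irreducible system of order $n\geq2$, every loop has at least four points, and there are at most $n/2$ loops. Since $I_1(q)=q$, we have
\[
J(x):=I(x/q)=1+x+\sum_{n\geq2}j_nx^n,
\]
where $|j_n|\leq C_n^2|q|^{-n/2}$ in $\C$, and $|j_n|\leq|q|^{-n/2}$ in $\C_\ell$. The functional equation says that
\[
M(Z(x))=J(x),\qquad\text{where}\qquad Z=\frac x{qJ^2}\quad\text{and}\quad Z'=\frac{J-2xJ'}{qJ^3}.
\]
We claim that $J-2xJ'=1-x-\sum_{n\geq2}(2n-1)j_nx^n$ has a simple zero $x_0\neq0$ inside the disc of convergence, with $J'(x_0)\neq0$. In $\C_\ell$, Hensel's lemma gives such a zero, with both $x_0$ and $J'(x_0)$ reducing to $1$.

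In $\C$, put $u_n=\binom{2n}n^2/16^n$, and note that $(4n+3)C_n^2/16^n=4(u_n-u_{n+1})$. For $|x|\leq\frac54$, we therefore have
\[
\sum_{n\geq2}(2n-1)|j_nx^n|\leq\sum_{n\geq2}\Big(\frac{4n+3}2-\frac52\Big)\frac{C_n^2}{16^n}\leq2u_2-\frac52\cdot\frac{C_2^2}{16^2}=\frac{31}{128}<\frac14.
\]
Since $|1-x|\geq\frac14$ on $|x|=\frac54$, Rouch\'e's theorem gives a simple zero $x_0$ with $|x_0|<\frac54$. The same estimate gives $|J'(x_0)-1|<1$. This proves the claim.

In both cases $J(x_0)=2x_0J'(x_0)\neq0$. So $\lambda=Z(x_0)$ is finite and non-zero, and $Z-\lambda$ vanishes at $x_0$ to order exactly $2$. Expanding $J$ at $x_0$ in powers of $(Z-\lambda)^{1/2}$ gives a series $y$ of the required form. Under the substitution $z=Z(x)$, a differential equation for $M$ becomes an identity between meromorphic functions of $x$, on a disc containing $0$ and $x_0$. It holds near $0$, so it holds near $x_0$. \epf

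\begin{thm}\label{meanderthm}
Let $q\in\C$, and suppose the sequence $M_n(q)$ is P-recursive. Then $q$ is an algebraic integer, and all of its conjugates have modulus less than $400$.
\end{thm}

\pf Suppose first that $q$ is algebraic, but that the conclusion fails. Then some embedding of $\Q(q)$ in $\C$ or in some $\C_\ell$ satisfies the hypothesis of Lemma~\ref{branch}. Let $\lambda$ and $y$ be as given there, and let $L$ be the minimal operator of $B$. Then $L(\theta+1)^2$ annihilates $M$, so $L$ annihilates
\[
(\theta+1)^2y=-\tfrac14\lambda^2a_1(z-\lambda)^{-3/2}+\cdots.
\]
Thus $\lambda$ is a singular point of $L$, and so is algebraic, and $L$ has the exponent $-\frac32$ there. This contradicts Lemma~\ref{rotate} and Theorem~\ref{gauss}.

If $q$ is transcendental, we may take a recurrence with coefficients in $\Q[n,q]$, not all divisible by $q-400$. This specialises to a non-trivial recurrence for $M_n(400)$, which we have just excluded. \epf

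In particular, the array counting meandric systems by order and number of loops is not holonomic. For the values of $q$ not covered by Theorem~\ref{meanderthm}, we can still exclude algebraic equations.

\begin{thm}\label{transc}
For every non-zero $q\in\C$, the series $M(z)$ is transcendental over $\C(z)$.
\end{thm}

\pf Suppose $M$ is algebraic. Then it is D-finite, so $q$ is algebraic by Theorem~\ref{meanderthm}, and $B$ is a Gauss series. Every branch of $B$ is a solution of its minimal operator. So every branch is bounded at $0$ by Proposition~\ref{atzero}, and is $O(|z-\lambda|^{-1})$ at each $\lambda\neq0$ by Theorem~\ref{gauss}. By Lemma~\ref{subst}, $(1-z)^{-1}B\big(z/(1-z)\big)$ is also a Gauss series. Applying Theorem~\ref{gauss} to it at $1$ shows that every branch of $B$ is bounded at $\infty$.

Now put $Q=(zM)'$, so that $(zQ)'=B$. The derivative of a Puiseux series has no term with exponent $-1$. At $\lambda\neq0$, it follows that every branch of $zQ$ is bounded. At $0$ we have $Q=c/z+O(1)$, and $c=0$ because $Q$ is a derivative. At $\infty$ we have $zQ=O(z)$. So $Q$ is bounded on its compact Riemann surface, and is therefore constant. But $Q=1+2qz+\cdots$. \epf

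\begin{rem}
Some exceptions in Theorem~\ref{meanderthm} are necessary, since $M_n(q)$ is P-recursive for $q=0,\pm1$ \cite{DGG1}. We expect that there are no others. The meandric numbers are the values of $M_n(q)/q$ at $q=0$, and the argument does not reach them, as Lemma~\ref{branch} supplies no singularity there.
\end{rem}

\section{Calculated values}\label{sect:values}

Tables~\ref{tab:rank} and~\ref{tab:meander} list the first few values of the quantities studied above. More extensive tables may be found in \cite{D2,DGG1}.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|c||l|l|}
\hline
$n$ & $F_n(t,1)$ & $F_n(t,0)$\\
\hline\hline
0 & $1$ & $1$\\
1 & $t$ & $t$\\
2 & $1+t^2$ & $t^2$\\
3 & $4t+t^3$ & $2t+t^3$\\
4 & $4+7t^2+t^4$ & $4t^2+t^4$\\
5 & $25t+10t^3+t^5$ & $8t+6t^3+t^5$\\
6 & $25+57t^2+13t^4+t^6$ & $22t^2+8t^4+t^6$\\
\hline
\end{tabular}
\end{center}
\caption{Idempotents of the Jones and Kauffman monoids, counted by rank.}
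\label{tab:rank}
\end{table}

\begin{table}[ht]
\begin{center}
\begin{tabular}{|c||rrrrrr|}
\hline
$n\setminus k$ & 1 & 2 & 3 & 4 & 5 & 6\\
\hline\hline
1 & 1 &&&&&\\
2 & 2 & 2 &&&&\\
3 & 8 & 12 & 5 &&&\\
4 & 42 & 84 & 56 & 14 &&\\
5 & 262 & 640 & 580 & 240 & 42 &\\
6 & 1828 & 5236 & 5894 & 3344 & 990 & 132\\
\hline
\end{tabular}
\end{center}
\caption{The coefficient of $q^k$ in $M_n(q)$.}
\label{tab:meander}
\end{table}

Let $Z_r(z)$ be the coefficient of $t^r$ in $F$. Both columns of Table~\ref{tab:rank} give $Z_0Z_2-Z_1^2=2z^6+\cdots$, in which the constant of Lemma~\ref{two} appears at level $3$. For $p=3$ and $n=2$, the fixed systems in the proof of Lemma~\ref{rotate} have total weight $10q+4q^2+8q^3+8q^4+6q^6$. This agrees modulo $3$ with the last row of Table~\ref{tab:meander}.

\end{document}
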